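\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Fss}{\mathcal{F}^{\mathrm{ss}}}
\newcommand{\FS}{\mathcal{F}^{S}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
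\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Universal Higgs moduli without flows]{A short construction of the
universal moduli space of $\SL_r(\C)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cao's theorem that marked polystable
$\SL_r(\C)$-Higgs bundles form a normal Hausdorff complex space over
Teichm\"uller space, with quadratic product charts, the gauge quotient
topology, and the coarse moduli property. Gaussian elimination shows that
two sequences of termwise isomorphic Higgs bundles cannot have
nonisomorphic polystable limits. Together with a compactness argument,
this replaces the analysis of the real moment map and its flow. The
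structure sheaf is defined globally by holomorphic families, so no charts
are glued. Properness of the relative Hitchin map follows without a
comparison with the algebraic moduli space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The polystable Higgs bundles of degree zero on a compact Riemann surface
are those that come from solutions of the Hitchin
equations~\cite{Hitchin,Simpson88}. Their moduli space is therefore, as a
set, both a complex and a unitary gauge quotient. As the surface moves in
Teichm\"uller space, these sets form a universal moduli space. An analytic
construction of this space must identify the two quotient topologies and
provide complex charts, also at the strictly polystable points.

On the algebraic side, relative moduli spaces are due to
Simpson~\cite{Simpson94}, and Alessandrini--Collier~\cite[Section~7]{AC}
transfer them to Teichm\"uller space. On the analytic side, Fan~\cite{Fan}
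treats a fixed curve, Ono~\cite{Ono} splits the Kuranishi space of a curve
with a polystable Higgs bundle as a product, and
Collier--Toulisse--Wentworth~\cite{CTW} construct the stable part of the
universal space. The whole space is constructed by Cao~\cite{Cao}. To show
that the local quotients are charts, Cao reduces the real Hitchin equation
to a finite-dimensional moment map, normalizes this map by an equivariant
Moser argument, and uses a {\L}ojasiewicz inequality to control a flow
uniformly in the curve. The limits are identified by a result of Fan on
orbit closures, and the charts are then glued.

In this paper we reprove Cao's construction, Theorems~A--C of~\cite{Cao},
without any of these steps. We show directly that the map sending a
semistable Higgs bundle to the unitary class of the solution representing
its graded object is continuous (Theorem~\ref{thm:topology}). This one
statement identifies all the quotient topologies, and it implies in a few
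lines that the local quotients are charts. Its proof rests on a separation
lemma (Lemma~\ref{lem:separation}), proved by block elimination and
induction on the rank. The induction works because the lemma is stated for
fields that need not be holomorphic.

Several ingredients are borrowed. The slice in Section~\ref{sec:local} is
that of~\cite{Fan,Cao}, and the exactness of the term that varies the curve
is taken from~\cite{Cao}. The argument that the obstruction is quadratic
goes back to~\cite{GM,Simpson92}, and the rigidity of isomorphisms within a
slice appears for vector bundles in~\cite{BS}. Lemma~\ref{lem:families} is
a shortened form of arguments in~\cite[Section~2.2]{Cao}. The plan of
deducing continuity from compactness and separatedness is
Simpson's~\cite[Section~7]{Simpson94}; there, separatedness comes from the
algebraic moduli space. On a fixed curve, continuity can also be obtained
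from Wilkin's gradient flow~\cite{Wilkin}.

\subsection{The moduli space and its quadratic charts}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq2$, with
Teichm\"uller space $\cT_g$, and let $r\geq1$. We consider triples
$(X,E,\varphi)$, where $X$ is a curve marked by $\Sigma$, $E$ is a
holomorphic bundle of rank $r$ with a given trivialization of $\det E$, and
$\varphi\in H^0(X,\End_0E\otimes K_X)$. Isomorphisms respect all these
data. Let $\cM$ be the set of isomorphism classes of polystable triples,
and let $p\colon\cM\to\cT_g$ record the curve.

For $x=(X,E,\varphi)\in\cM$, let $H_x$ be its automorphism group. Let
$V_x$ be the first hypercohomology of
$[\varphi,\cdot]\colon\End_0E\to\End_0E\otimes K_X$, realized by harmonic
one-forms. With $\sH$ the harmonic projection, put
\begin{equation*}
Q_x=\{v\in V_x:\sH(v\wedge v)=0\}_{\mathrm{red}},\qquad
Y_x=\bigl(\Spec\C[Q_x]^{H_x}\bigr)^{\mathrm{an}}.
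\end{equation*}
Let $B$ be a coordinate ball in $\cT_g$ centered at $X$. The Kuranishi
family at $x$ is parametrized by the points $(b,v)$ near the origin of
$B\times Q_x$. The \emph{Kuranishi quotient chart} sends
$(b,[v])\in B\times Y_x$ to the graded object of the member at $(b,v)$; see
Propositions~\ref{prop:slice} and~\ref{prop:chart}.

\begin{alphthm}\label{thm:A}
The set $\cM$ is a reduced, Hausdorff, second-countable complex space in
such a way that $p$ is holomorphic and every Kuranishi quotient chart, for
every choice of slice and of Sobolev index, is an open analytic embedding.

As a topological space, $\cM$ is the space of polystable Higgs pairs modulo
complex gauge transformations. It is also the space of solutions of the
Hitchin equations modulo unitary gauge transformations. Both descriptions
hold for smooth objects, and for pairs of class $W^{k,2}$ and
transformations of class $W^{k+1,2}$ whenever $k\geq4$.
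\end{alphthm}

\begin{alphthm}\label{thm:B}
For every $x\in\cM$, the germs $(\cM,x)$ and $(B\times Y_x,(0,[0]))$ are
isomorphic over $\cT_g$. The spaces $Y_x$ and $\cM$ are normal everywhere.
The automorphism group of the member of the Kuranishi family at $(b,v)$ is
$\Stab_{H_x}(v)$.
\end{alphthm}

\subsection{The coarse moduli property}

For a reduced Hausdorff complex space $S$, let $\Fss(S)$ consist of the
holomorphic families of semistable triples over $S$, up to isomorphism.
Let $\FS(S)$ be obtained by identifying families whose fibers have
isomorphic graded objects at each point of $S$.

\begin{alphthm}\label{thm:C}
For $\cE\in\Fss(S)$, the map $\eta_\cE\colon S\to\cM$,
$s\mapsto\gr\cE_s$, is holomorphic, and $p\circ\eta_\cE$ classifies the
family of curves. The resulting natural transformation
$\eta\colon\Fss\to\Hol(-,\cM)$ induces injections $\FS(S)\to\Hol(S,\cM)$
and a bijection $\FS(\pt)\to\cM$.

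If $M'$ is a Hausdorff complex space and $\Theta$ is a natural
transformation from $\Fss$ or $\FS$ to $\Hol(-,M')$, then
$\Theta=f\circ\eta$ for exactly one holomorphic map $f\colon\cM\to M'$.
\end{alphthm}

Cao goes on to apply these theorems to compare $\cM$ with the spaces
of~\cite{CTW} and~\cite{Simpson94}. We do not revisit those two
applications.

\subsection*{Outline of the proof}
Section~\ref{sec:local} builds the slice and its quotient.
Section~\ref{sec:topology} proves separation and compactness, and deduces
the topological assertions. Section~\ref{sec:analytic} defines the
structure sheaf and proves Theorems~\ref{thm:A}--\ref{thm:C}.
Section~\ref{sec:consequences} treats the group actions and the Hitchin
map.

Besides elliptic theory and the universal curve over $\cT_g$, we use the
classical facts (F1)--(F4) below about a single Higgs bundle and the basic
properties of affine quotients. For normality, and only there, we quote
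Crawley-Boevey's theorem on quiver varieties~\cite{CB}; at this point
\cite{Cao} quotes the normality of the fixed-curve moduli space. We assume
no result about moduli spaces of Higgs bundles.

\section{Higgs pairs and relative Kuranishi slices}\label{sec:local}

\subsection{Pairs and gauge transformations}

A marked curve has no nontrivial automorphism, and every holomorphic family
of marked curves is the pullback of the universal curve under a unique
holomorphic map to $\cT_g$~\cite[Theorem~3.1]{Grothendieck}. Fix an open
set $T\subset\cT_g$ and a smooth trivialization of the universal curve over
$T$ that is compatible with the markings. This gives complex structures
$J_t$ on $\Sigma$ and operators $\bar\partial_t$, depending smoothly on
$t\in T$. One may take $T=\cT_g$, since $\cT_g$ is contractible.

We write $W^k=W^{k,2}$, with norm $\|\cdot\|_k$, and $W^\infty=C^\infty$.
Throughout, $4\leq k\leq\infty$.

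\begin{defn}
A \emph{pair} of rank $m$ is $y=(t,\theta)$, where $t\in T$ and $\theta$ is
an $m\times m$ matrix of complex one-forms on $\Sigma$ of class $W^k$. It
encodes the Dolbeault operator $\bar\partial_t+\theta^{0,1}$ on
$\Sigma\times\C^m$ and the field $\varphi=\theta^{1,0}$, with types taken
for $J_t$. It is a \emph{Higgs pair} if $\varphi$ is holomorphic. A
\emph{morphism} $(t,\theta)\to(t,\theta')$ is a matrix function $f$ of
class $W^{k+1}$ such that
\begin{equation}\label{eq:morphism}
\bar\partial_tf+\theta'f-f\theta=0.
\end{equation}
For invertible $u$, we denote by $u\cdot y$ the pair for which
$u\colon y\to u\cdot y$ is a morphism.
\end{defn}

The action $(u,y)\mapsto u\cdot y$ is continuous, by Sobolev
multiplication. Let $\nabla=d+\theta^{0,1}-(\theta^{0,1})^*$ be the Chern
connection for the standard metric. The descriptions $(t,\theta)$ and
$(t,\nabla,\varphi)$ give the same topology on pairs. A \emph{solution} is
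a trace-free Higgs pair of rank $r$ satisfying
\begin{equation}\label{eq:hitchin}
F_\nabla+[\varphi,\varphi^*]=0.
\end{equation}
Let $\Sol_k$ be the space of solutions. Let $\cP_k^{\mathrm{ps}}$ and
$\cP_k^{\mathrm{ss}}$ be the spaces of polystable and semistable trace-free
Higgs pairs of rank $r$. Put $\cG_{k+1}=W^{k+1}(\Sigma,\SU(r))$ and
$\cG^\C_{k+1}=W^{k+1}(\Sigma,\SL_r(\C))$.

A bundle of degree zero on $\Sigma$ is smoothly trivial. Dividing one
vector of a frame by the determinant, we see that every triple has a smooth
frame of determinant one. In such a frame it becomes a trace-free Higgs
pair. An isomorphism between trace-free pairs has holomorphic, hence
constant, determinant, so a scalar multiple of it lies in $\cG^\C_{k+1}$.
We may therefore ignore determinants when deciding whether two triples are
isomorphic.

We use the following facts on a fixed curve.
\begin{itemize}
\item[(F1)] Every Higgs pair is isomorphic to a smooth one, and morphisms
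between smooth pairs are smooth (\cite[Lemmas~14.8, 14.9]{AB} and elliptic
regularity).
\item[(F2)] Semistable Higgs bundles of degree zero form an abelian
category of finite length, whose simple objects are the stable ones. Thus
polystable means semisimple. The sum of the Jordan--H\"older factors of $y$
is denoted by $\gr y$.
\item[(F3)] A smooth trace-free Higgs pair is polystable if and only if its
$\cG^\C_\infty$-orbit contains a solution. This solution is unique up to
$\cG_\infty$~\cite{Hitchin,Simpson88}.
\item[(F4)] If $E'$ is a $\varphi$-invariant holomorphic subbundle of a
Higgs pair, with orthogonal projection $\Pi$, then
$2\pi\deg E'\leq\int_\Sigma\tr\bigl(i\Pi(F_\nabla+[\varphi,\varphi^*])\bigr)$
\cite[Lemma~3.2]{Simpson88}. Degrees are integers, so all Higgs pairs
sufficiently close to a solution are semistable.
\end{itemize}

Every $y\in\Sol_k$ is $\cG_{k+1}$-equivalent to a smooth solution. Indeed,
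choose $u\in\cG^\C_{k+1}$ with $u\cdot y$ smooth, and write $u=Pu_0$ with
$P$ positive and $u_0$ unitary. The $C^3$ metric $P^{-2}$ solves the
Hitchin equation on $u\cdot y$, so it is smooth by elliptic regularity.
Hence $u_0\cdot y$ is smooth. It follows that, as sets,
\begin{equation}\label{eq:sets}
\Sol_k/\cG_{k+1}=\cP^{\mathrm{ps}}_k/\cG^\C_{k+1}=p^{-1}(T).
\end{equation}

\subsection{The slice}\label{sec:slice}

Fix a finite $k\geq4$ and a point $x\in\cM$, represented by a smooth
solution $(\nabla,\varphi)$ on $X$. We drop the subscript $x$ from
$H,V,Q,Y$. By (F2), the endomorphism algebra $R$ of $x$ is a product of
matrix algebras. The group $H$ is the kernel of the character $\det$ of
$R^\times$, so it is reductive. We give $V$ a Hermitian norm invariant
under a maximal compact subgroup of $H$.

On matrix-valued forms, put
\begin{equation*}
D''=\nabla^{0,1}+[\varphi,\cdot],\qquad D'=\nabla^{1,0}+[\varphi^*,\cdot].
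\end{equation*}
These are anticommuting derivations of square zero. For a K\"ahler form
$\omega$ on $X$, they satisfy $(D'')^*=-i[\Lambda,D']$ and
$(D')^*=i[\Lambda,D'']$, and they have the same
Laplacian~\cite[Section~2]{Simpson92}. Consequently $\sH$ annihilates the
images of both, and the harmonic forms in degrees zero and two are
$R=\ker D'=\ker D''$ and $R\omega$. Multiplication by $R$ on either side
commutes with $D'$, $D''$ and $\Lambda$, hence with $\sH$. In degree one,
$\ker D'=\ker(D'')^*$ and $\im D'=\im(D'')^*$. Hodge theory thus gives
isomorphisms of Banach spaces
\begin{equation}\label{eq:hodge}
\ker\sH\cap W^{k+1}\xrightarrow{\ D'\ }\im D'\cap W^k
\xrightarrow{\ D''\ }\ker\sH\cap W^{k-1}
\end{equation}
between forms of degrees $0$, $1$ and $2$. They restrict to isomorphisms
of the trace-free parts.

Let $B$ be a small ball of harmonic Beltrami differentials
$b=b(w)\,d\bar w\otimes\partial_w$ on $X$. Give $\Sigma\times B$ the
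complex structure whose $(0,1)$-vectors are spanned by
$\partial_{\bar w}-b\,\partial_w$ and those of $B$. The Kodaira--Spencer
map at $0$ is bijective, so $B$ is a chart of $\cT_g$ and $\Sigma\times B$
is the universal curve over it. We take $T=B$ with this trivialization.

Let $\cA$ be the space of trace-free one-forms of class $W^k$. Write
$\alpha\in\cA$ as $a+\psi$, with $a$ of type $(0,1)$ and $\psi$ of type
$(1,0)$ on $X$. Define $\iota_b\,dw=b\,d\bar w$ and $\iota_b\,d\bar w=0$.
We identify $(b,\alpha)$ with the pair whose Dolbeault operator is the
$(0,1)$-part of $\nabla+a$ for $J_b$ and whose field is
$(1+\iota_b)(\varphi+\psi)$. This is a pointwise affine change of
coordinates with smooth coefficients. It identifies $B\times\cA$
homeomorphically with the space of trace-free pairs, and $x$ with $(0,0)$.
Applying $\nabla+a$ to the field shows that $(b,\alpha)$ is a Higgs pair
exactly when
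\begin{equation}\label{eq:F}
F(b,\alpha):=D''\alpha+\alpha\wedge\alpha+D'\iota_b(\varphi+\alpha)=0.
\end{equation}
Here we used that $D'=\nabla^{1,0}$ on $(0,1)$-forms. In these
coordinates, the equation for a morphism
$f\colon(b,\alpha)\to(b,\alpha')$ is
\begin{equation}\label{eq:morphism2}
D''f-\iota_bD'f+\alpha'f-f\alpha=0.
\end{equation}
In particular, $\cG^\C_{k+1}$ acts holomorphically on $B\times\cA$, and
$H$ acts by conjugating $\alpha$.

\begin{prop}\label{prop:slice}
For all sufficiently small balls $B$ and $U\subset V$ about the origin,
there is a holomorphic map $A\colon B\times U\to\cA$, smooth on
$\Sigma\times B\times U$, with $A(0,0)=0$, $D'A=0$ and $\sH A(b,v)=v$. With
the notation
\begin{equation*}
\kappa(b,v)=(b,A(b,v)),\qquad Z=B\times(Q\cap U),
\end{equation*}
it has the following properties.
\begin{itemize}
\item[(i)] The pair $\kappa(s)$ is a Higgs pair if and only if $s\in Z$,
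and it is then semistable.
\item[(ii)] The isomorphisms $\kappa(b,v)\to\kappa(b,v')$ of determinant
one are exactly the elements $\sigma\in H$ with $\sigma v\sigma^{-1}=v'$.
\item[(iii)] There are an open neighborhood $N$ of the origin in
$B\times\cA$ and a holomorphic map $c\colon N\to B\times U$ over $B$ such
that every Higgs pair $y\in N$ satisfies $c(y)\in Z$ and
$y\simeq\kappa(c(y))$.
\end{itemize}
\end{prop}

\begin{proof}
On $B\times(\cA\cap\ker D')$, consider the $H$-equivariant polynomial map
\begin{equation*}
\Phi(b,\alpha)=\bigl(b,\ \sH\alpha,\ (1-\sH)F(b,\alpha)\bigr).
\end{equation*}
We have $\cA\cap\ker D'=V\oplus(\cA\cap\im D')$. By~\eqref{eq:hodge}, the
derivative of $\Phi$ at the origin is block triangular with invertible
diagonal blocks. So $\Phi$ is biholomorphic near the origin, and we define
$\kappa(b,v)=\Phi^{-1}(b,v,0)$.

(i) Write $A=v+D'f$. Then $A\wedge A=v\wedge v+D'(fA-vf)$. All other terms
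of~\eqref{eq:F} are $D'$- or $D''$-exact, so
\begin{equation}\label{eq:quadratic}
F(b,A)=\sH F(b,A)=\sH(v\wedge v).
\end{equation}
This and (F4) prove (i). Moreover, $A$ is a $C^2$ solution on
$\Sigma\times B\times U$ of the semilinear first-order system formed by
$D'A=0$, equation~\eqref{eq:quadratic}, and the Cauchy--Riemann equations
in $(b,v)$. The principal parts of the first two equations are
$\partial_wa$ and $(\partial_{\bar w}-b\,\partial_w)\psi$, where $|b|<1$.
The system thus has injective symbol, and $A$ is smooth.

(ii) Let $f\colon(b,\alpha)\to(b,\alpha')$ be a morphism, where
$\alpha=A(b,v)$ and $\alpha'=A(b,v')$. Applying $D'$
to~\eqref{eq:morphism2} gives
\begin{equation*}
-D''D'f=D'\iota_bD'f+\alpha'\wedge D'f+D'f\wedge\alpha.
\end{equation*}
By~\eqref{eq:hodge}, there is a constant $C$, independent of $f,b,v,v'$,
such that
\begin{equation*}
\|D'f\|_k\leq C\bigl(\|b\|_k+\|\alpha\|_k+\|\alpha'\|_k\bigr)\|D'f\|_k.
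\end{equation*}
For small $B$ and $U$, this forces $D'f=0$, that is, $f\in R$. If
$\det f=1$, then $f\in H$ and $\alpha'=f\alpha f^{-1}$. Applying $\sH$
gives $v'=fvf^{-1}$.

Conversely, fix $\sigma\in H$. Equivariance of $\Phi$ gives
$A(b,\sigma v\sigma^{-1})=\sigma A(b,v)\sigma^{-1}$ near the origin. By the
identity theorem, this holds on the whole convex set where both sides are
defined.

(iii) Consider the equation $D'\alpha'=0$, where
$(b,\alpha')=e^\xi\cdot y$ and $\xi\in\ker\sH\cap W^{k+1}$ is trace-free.
Its derivative in $\xi$ at the origin is $-D'D''=D''D'$, which is
invertible by~\eqref{eq:hodge}. The implicit function theorem gives a
holomorphic solution $\xi(y)$ with $\xi(0,0)=0$. Put
$c(y)=(b,\sH\alpha')$. If $y$ is a Higgs pair, then
$\Phi(b,\alpha')=(c(y),0)$. For $y$ near the origin, this means that
$(b,\alpha')=\kappa(c(y))$.
\end{proof}

\subsection{The quadratic quotient}

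Let $q\colon B\times Q\to B\times Y$ be the quotient map. It is the
restriction of an affine quotient by a reductive group, so it has the
following properties in the classical topology~\cite[Section~3.1]{HH}. It
is a topological quotient map. Each fiber contains one closed orbit, which
lies in the closure of every orbit in that fiber. For $\cW$ open, the
invariant holomorphic functions on $q^{-1}(\cW)$ are the pullbacks of the
holomorphic functions on $\cW$. Finally, a vector of minimal norm in its
orbit has a closed orbit~\cite{KN}.

\begin{lem}\label{lem:descent}
The set $q(Z)$ is open. Let $\cW\subset q(Z)$ be open, and let $f$ be a
continuous map from $Z\cap q^{-1}(\cW)$ to a Hausdorff space that takes
equal values at points of the same $H$-orbit. Then $f=\bar f\circ q$ for a
continuous map $\bar f$ on $\cW$. If $f$ is a holomorphic map of complex
spaces, so is $\bar f$.
\end{lem}

\begin{proof}
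For $v\in Q\cap U$, a shortest vector in $\overline{H\cdot v}$ lies in $U$
and has a closed orbit. Every orbit in the same fiber accumulates at this
vector, and so meets $U$. Hence $q^{-1}(q(Z))$ is the open set $H\cdot Z$,
and $q(Z)$ is open.

It follows that $f$ extends to an invariant map on $q^{-1}(\cW)$. The
extension is continuous, or holomorphic, because it is so on each translate
of $Z\cap q^{-1}(\cW)$. It is constant on orbit closures, hence on the
fibers of $q$, so it descends continuously. In the holomorphic case, embed
the target locally in some $\C^n$ and descend the coordinate functions.
\end{proof}

\begin{lem}\label{lem:normal}
The space $Y$ is normal.
\end{lem}

\begin{proof}
We use the coordinate-free form of~\cite[Theorem~1.1]{CB} given
in~\cite[Section~3]{CB}. Let $R$ be a finite-dimensional semisimple
algebra, and let $M$ be a finite-dimensional $R$-bimodule with a symplectic
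form $\Omega$ such that $\Omega(v\xi,v')=\Omega(v,\xi v')$ for $\xi\in R$.
The theorem states that the reduced affine quotient
\begin{equation*}
\{v\in M:\Omega(v,\xi v)=0\text{ for all }\xi\in R\}/\!/R^\times
\end{equation*}
for the conjugation action is a normal variety.

Take for $M$ the space of all harmonic matrix-valued one-forms, with
$\Omega(v,v')=\int_\Sigma\tr(v\wedge v')$. This form is nondegenerate by
Serre duality. We have $\Omega(v,\xi v)=-\int_\Sigma\tr(\xi\,v\wedge v)$.
The algebra $R=\ker D'=\ker D''$ is closed under adjoints, and the harmonic
two-forms are $R\omega$. The equations above therefore say that
$\sH(v\wedge v)=0$. Now $M=V\oplus\C^{2g}$, where the second summand
consists of scalar forms. These are fixed by $R^\times=\C^*H$ and do not
contribute to $v\wedge v$. Hence a polynomial ring over $\C[Q]^H$ is
normal. So $\C[Q]^H$ is normal, and so is the analytification $Y$.
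\end{proof}

\section{Separation, compactness and the quotient topology}
\label{sec:topology}

Until Proposition~\ref{prop:chart}, the set $T$ and the trivialization are
arbitrary, and the slice is not used.

\subsection{Separation}

\begin{lem}\label{lem:separation}
Let $y_n\to y$ and $y_n'\to y'$ be sequences of pairs of rank $m$
converging in $W^4$, with $y_n\simeq y_n'$ for all $n$. If $y$ and $y'$ are
polystable Higgs pairs, then $y\simeq y'$.
\end{lem}

We do not assume that $y_n$ and $y_n'$ are Higgs pairs or that they are
trace-free. The first step of the proof is the classical argument for
stable bundles; see~\cite[Chapter~VII]{Kobayashi}. The lemma plays the role
that Langton's valuative argument~\cite{Langton} plays in algebraic
geometry.

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Scale isomorphisms
$f_n\colon y_n\to y_n'$ so that $\|f_n\|_5=1$. Let $L_n$ and $L$ be the
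operators~\eqref{eq:morphism} for $(y_n,y_n')$ and $(y,y')$. Then
$L_n\to L$ in norm as operators $W^5\to W^4$, so $Lf_n\to0$. By the
elliptic estimate $\|f\|_5\leq C(\|Lf\|_4+\|f\|_4)$ and Rellich's lemma, a
subsequence of $f_n$ converges in $W^5$ to a nonzero morphism
$f\colon y\to y'$.

Since $y$ and $y'$ are semisimple, $f$ is the projection onto a common
nonzero summand $y_1$, followed by its inclusion. All summands have degree
zero and are smoothly trivial. After one fixed change of frame for each of
the two sequences, we therefore have
\begin{equation*}
y=y_1\oplus y_2,\qquad y'=y_1\oplus y_2',\qquad
f_n=\begin{pmatrix}a_n&b_n\\c_n&d_n\end{pmatrix}
\longrightarrow\begin{pmatrix}1&0\\0&0\end{pmatrix},
\end{equation*}
with $y_2$ and $y_2'$ polystable. For large $n$, the block $a_n$ is
invertible, and
\begin{equation*}
f_n=\begin{pmatrix}1&0\\c_na_n^{-1}&1\end{pmatrix}
\begin{pmatrix}a_n&0\\0&d_n-c_na_n^{-1}b_n\end{pmatrix}
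\begin{pmatrix}1&a_n^{-1}b_n\\0&1\end{pmatrix}.
\end{equation*}
The outer factors tend to the identity in $W^5$. Apply the right factor to
$y_n$ and the inverse of the left factor to $y_n'$. The limits do not
change, and the isomorphisms become block diagonal.

The lower right block of~\eqref{eq:morphism} now says that the invertible
matrix $d_n-c_na_n^{-1}b_n$ is an isomorphism between the lower right
blocks of $y_n$ and $y_n'$. These blocks are pairs of rank less than $m$,
and they converge to $y_2$ and $y_2'$. By induction, $y_2\simeq y_2'$.
\end{proof}

The following standard degeneration lets us apply the lemma to graded
objects.

\begin{lem}\label{lem:degeneration}
Let $y\in\cP^{\mathrm{ss}}_k$, and let $z$ be a smooth solution isomorphic
to $\gr y$. Then $z$ is a $C^\infty$ limit of smooth trace-free pairs
isomorphic to $y$.
\end{lem}

\begin{proof}
By (F1), we may assume that $y$ is smooth. In a frame of determinant one
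adapted to a Jordan--H\"older filtration, $\theta$ is block upper
triangular. Conjugation by a suitable constant diagonal matrix multiplies
the $(i,j)$ block by $\varepsilon^{j-i}$. As $\varepsilon\to0$, these pairs
converge to the block diagonal part, which represents $\gr y$. Now apply a
fixed isomorphism from this limit to $z$.
\end{proof}

\subsection{Compactness}

The next statement is a version of the compactness theorem of Hitchin and
Simpson~\cite{Hitchin,Simpson92,Simpson94}. We include a proof, since we
need smooth convergence on varying curves. Step~1
follows~\cite[Lemma~2.7]{Simpson92}. Step~2 uses the harmonic map equation
of~\cite{Donaldson,Corlette} in place of Uhlenbeck's theorem. We write
$\sr$ for the spectral radius, evaluating one-forms on the unit vectors of
a fixed metric on $\Sigma$.

\begin{prop}\label{prop:compact}
Let $z_n=(t_n,\nabla_n,\varphi_n)$ be smooth solutions such that $t_n$
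converges in $T$ and $\sr(\varphi_n)$ is uniformly bounded. After
transformations in $\cG_\infty$, a subsequence converges in $C^\infty$ to a
solution.
\end{prop}

\begin{proof}
All constants below are independent of $n$.

\emph{Step 1: the fields are bounded.} Fix an area form $\omega$. The
metrics $\omega(\cdot,J_{t_n}\cdot)$ converge smoothly, so their curvatures
are bounded. In a holomorphic coordinate $w$ for $J_{t_n}$, write the
metric as $\lambda|dw|^2$ and put $\varphi_n=\phi\,dw$. The equations give
$\nabla_{\bar w}\phi=0$ and
$\nabla_{\bar w}\nabla_w\phi=[[\phi,\phi^*],\phi]$. Hence
$\partial_w\partial_{\bar w}|\phi|^2=|\nabla_w\phi|^2+|[\phi,\phi^*]|^2$.
Where $\phi\neq0$, the Cauchy--Schwarz inequality yields
\begin{equation*}
\partial_w\partial_{\bar w}\log|\phi|^2\geq|[\phi,\phi^*]|^2/|\phi|^2.
\end{equation*}
Consider a positive maximum of $|\phi|^2/\lambda$, and scale $w$ so that
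$\lambda=1$ there. At this point the left side is at most
$\partial_w\partial_{\bar w}\log\lambda\leq C$, so
$|[\phi,\phi^*]|\leq C|\phi|$. A normal nilpotent matrix is zero. By
homogeneity and compactness of the unit sphere, all $r\times r$ matrices
therefore satisfy
\begin{equation*}
|\phi|^2\leq C\bigl(|[\phi,\phi^*]|+\sr(\phi)^2\bigr).
\end{equation*}
Thus $|\phi|^2\leq C(|\phi|+1)$ at the maximum, and $\varphi_n$ is
uniformly bounded.

\emph{Step 2: convergence on discs.} Put $\Psi_n=\varphi_n+\varphi_n^*$.
The connection $\nabla_n+\Psi_n$ is flat and trace-free. Cover $\Sigma$ by
finitely many small convex open discs $\Sigma_i$. On $\Sigma_i$, take the
flat frame that equals the standard frame at the center, and let
$h=h_{n,i}$ be its Gram matrix. A nonzero flat section $e$ satisfies
$|d\log|e||\leq|\Psi_n|$, so $h$ and $h^{-1}$ are uniformly bounded. In the
flat frame, $\nabla_n=d-\Psi_n$ and $h^{-1}dh=-2\Psi_n$. So $dh$ is bounded
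as well.

Let $*$ be the Hodge star of $J_{t_n}$. The form
$*\Psi_n=-i\varphi_n+i\varphi_n^*$ is $\nabla_n$-closed, and
$[\Psi_n,*\Psi_n]=0$. Hence $d(h^{-1}{*dh})=0$, that is,
\begin{equation*}
d{*dh}=dh\wedge h^{-1}{*dh}.
\end{equation*}
The right side is bounded. Interior $L^p$ estimates give local
$C^{1,1/2}$ bounds on $h$, and Schauder estimates then give local bounds on
all derivatives. The transition matrices between the flat frames are
constant, and they are bounded because $h^{\pm1}$ is. Pass to a subsequence
along which these matrices converge and each $h_{n,i}$ converges in
$C^\infty_{\mathrm{loc}}$. Multiplying the flat frames by $h_{n,i}^{-1/2}$
gives frames $e_{n,i}\colon\Sigma_i\to\SU(r)$. The local pairs
$e_{n,i}^{-1}\cdot z_n$ and the transition functions $e_{n,i}^{-1}e_{n,j}$
converge in $C^\infty_{\mathrm{loc}}$.

\emph{Step 3: patching.} The limits $\gamma_{ij}$ of the transition
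functions define an $\SU(r)$-bundle on $\Sigma$, and every such bundle is
trivial. Choose smooth maps $\tau_i\colon\Sigma_i\to\SU(r)$ with
$\tau_i=\gamma_{ij}\tau_j$. Take a partition of unity $(\rho_j)$
subordinate to the cover, and put $m_n=\sum_j\rho_je_{n,j}\tau_j$. Then
$e_{n,i}^{-1}m_n\to\tau_i$ in $C^\infty_{\mathrm{loc}}(\Sigma_i)$, so $m_n$
is invertible for large $n$. Orthonormalize its columns and divide the
first by the determinant. This operation fixes $\SU(r)$ and commutes with
left multiplication by $\SU(r)$. It therefore produces $u_n\in\cG_\infty$
with $e_{n,i}^{-1}u_n\to\tau_i$. Thus $u_n^{-1}\cdot z_n$ converges
smoothly on $\Sigma$, and its limit is a solution.
\end{proof}

\subsection{The quotient topology and the charts}

Give $p^{-1}(T)$ the topology of $\Sol_\infty/\cG_\infty$. Two
trivializations of the universal curve differ by a smooth family of
diffeomorphisms of $\Sigma$, and pullback by this family is a homeomorphism
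between the spaces of smooth solutions. Taking $T=\cT_g$, we thus obtain a
topology on $\cM$ that involves no choices and induces the given topology
on each open subset $p^{-1}(T)$.

\begin{thm}\label{thm:topology}
The space $\cM$ is Hausdorff and second-countable. For $4\leq k\leq\infty$,
the map $\gr\colon\cP^{\mathrm{ss}}_k\to\cM$ is continuous, and the
identifications~\eqref{eq:sets} are homeomorphisms.
\end{thm}

\begin{proof}
The projection from $\Sol_\infty$ to its orbit space is open, and its
source is second-countable. The orbit relation is closed by
Lemma~\ref{lem:separation} and (F3). This proves the first assertion.

For continuity, it suffices to take $k=4$. Let $y_n\to y$ in
$\cP^{\mathrm{ss}}_4$, and let $z_n$ and $z$ be smooth solutions
representing $\gr y_n$ and $\gr y$. We show that every subsequence of
$[z_n]$ has a further subsequence converging to $[z]$. The fields of $y_n$
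and $z_n$ have the same eigenvalues, which are bounded since
$W^4\subset C^0$. By Proposition~\ref{prop:compact}, we may assume that
$z_n$ converges smoothly to a solution $z'$.

Lemma~\ref{lem:degeneration} gives pairs $y_n'\simeq y_n$ within
$W^4$-distance $1/n$ of $z_n$, so $y_n'\to z'$. It also gives gauge
transformations $u_j$ with $u_j\cdot y\to z$. If $n_j$ increases fast
enough, then $u_j\cdot y_{n_j}\to z$. Apply Lemma~\ref{lem:separation} to
$u_j\cdot y_{n_j}\simeq y'_{n_j}$. It gives $z\simeq z'$, so
$[z_n]\to[z]$.

Finally, let $\mathcal Z$ be $\Sol_k$ or $\cP_k^{\mathrm{ps}}$. Both maps in
\begin{equation*}
\Sol_\infty\hookrightarrow\mathcal Z\xrightarrow{\ \gr\ }p^{-1}(T)
\end{equation*}
are continuous, and their composite is a quotient map. Hence the second is
a quotient map.
\end{proof}

We return to the notation of Section~\ref{sec:slice}. Let $O\subset\cM$ be
the set of classes of the smooth solutions in $N$. It is an open
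neighborhood of $x$.

\begin{prop}\label{prop:chart}
There is a continuous map $\chi\colon q(Z)\to\cM$ with
$\chi\circ q=\gr\circ\,\kappa$. It restricts to a homeomorphism from
$\cW=\chi^{-1}(O)$ onto $O$. Every semistable triple with graded object in
$O$ is represented by a smooth pair in $N$, and
\begin{equation}\label{eq:inverse}
\chi^{-1}(\gr y)=q(c(y))
\end{equation}
for every Higgs pair $y\in N$ with $\gr y\in O$.
\end{prop}

\begin{proof}
The map $\chi$ exists by Theorem~\ref{thm:topology},
Proposition~\ref{prop:slice}(ii) and Lemma~\ref{lem:descent}. The
representatives in $N$ exist by Lemma~\ref{lem:degeneration}. For a Higgs
pair $y\in N$, Proposition~\ref{prop:slice}(iii) gives
$\chi(q(c(y)))=\gr y$. In particular, $\chi(\cW)=O$.

To prove injectivity, let $z\in N$ be a smooth solution, and suppose that
$\gr\kappa(s)=[z]$ for some $s\in Z$. By Lemma~\ref{lem:degeneration},
there are pairs $y_n\simeq\kappa(s)$ in $N$ that converge to $z$. By
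Proposition~\ref{prop:slice}(ii) and (iii), $c(y_n)$ lies in the $H$-orbit
of $s$. Hence
\begin{equation*}
q(s)=\lim q(c(y_n))=q(c(z)).
\end{equation*}
So $\chi\colon\cW\to O$ is bijective, and~\eqref{eq:inverse} holds. The
inverse is continuous, because its composite with the open surjection
$N\cap\Sol_\infty\to O$ is $q\circ c$.
\end{proof}

The homeomorphism $\chi\colon\cW\to O$ is the Kuranishi quotient chart at
$x$. It commutes with the projections to $B$ and sends $(0,[0])$ to $x$.

\section{Holomorphic families and the analytic structure}
\label{sec:analytic}

\subsection{Families and pairs}

We need to match families with pairs only fiber by fiber.

\begin{lem}\label{lem:families}
\leavevmode
\begin{itemize}
\item[(i)] The pairs $\kappa(s)$, $s\in Z$, are the fibers of a family
$\mathcal K\in\Fss(Z)$.
\item[(ii)] Let $\cE\in\Fss(S)$, and let $y\in B\times\cA$ be a smooth pair
representing $\cE_{s_0}$. After shrinking $S$ about $s_0$, there are an
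embedding of $S$ in a polydisc $\Delta$ and a holomorphic map
$j\colon\Delta\to B\times\cA$ such that $j(s_0)=y$ and $j(s)$ represents
$\cE_s$ for all $s\in S$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $s=(b,v)$ and $A=a+\psi$. On $\Sigma\times B\times U$, the
derivative by $\nabla+a$ along $\partial_{\bar w}-b\,\partial_w$ has smooth
coefficients that are holomorphic in $s$. It therefore commutes with the
operators $\partial/\partial\bar s_i$. Together they form an integrable
Dolbeault operator, which defines a holomorphic
bundle~\cite[Chapter~I, \S3]{Kobayashi}. The operator is trace-free, so the
standard trivialization of the determinant is holomorphic.

In local holomorphic coordinates $(\zeta,s)$ and a holomorphic frame, write
the field as $\phi\,d\zeta$. As functions of $(w,s)$, both $\phi$ and
$\zeta$ are smooth, and they are holomorphic in $s$. For a small circle
$\Gamma\subset\Sigma$ around a given point, the integral
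\begin{equation*}
\frac1{2\pi i}\int_{w\in\Gamma}
\frac{\phi(w,s)\,d_\Sigma\zeta(w,s)}{\zeta(w,s)-\zeta_0}
\end{equation*}
is thus holomorphic in $(\zeta_0,s)$ near that point. For $s\in Z$, the
function $\phi$ is holomorphic on the fiber, and the integral equals $\phi$
by Cauchy's formula. So the field is holomorphic on $\Sigma\times Z$.

(ii) Embed $S$ locally in $\Delta$, and extend the classifying map of the
curves to $b\colon\Delta\to B$. The family of curves is then the subspace
$\Sigma\times S$ of the pullback family $\Sigma\times\Delta$. Call a
function on an open subset of $\Sigma\times S$ \emph{admissible} if it
extends locally to a smooth function on $\Sigma\times\Delta$ that is
holomorphic in the second variable. Holomorphic functions and smooth
functions on $\Sigma$ are admissible. So are sums, products, inverses and
derivatives along $\Sigma$ of admissible functions.

After shrinking $S$, choose holomorphic frames $e_i$ of $\cE$ over
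$\Sigma_i\times S$, for a finite open cover $(\Sigma_i)$ with partition of
unity $(\rho_i)$. The frame in which $\cE_{s_0}$ equals $y$ has the form
$e_i(\cdot,s_0)m_i$ on $\Sigma_i$, with $m_i$ smooth. Hence
$\sum_i\rho_ie_im_i$ is a frame for $s$ near $s_0$. Divide its first vector
by its determinant. The resulting frame is $e_iP_i$ over $\Sigma_i$, with
$P_i$ admissible, and it turns $\cE_s$ into a pair $(b(s),\alpha(s))$.

In this frame, the Dolbeault operator has the coefficient
$P_i^{-1}(\partial_{\bar w}-b(s)\partial_w)P_i$, and the field is the
conjugate of a holomorphic one by $P_i$. So $\alpha$ has admissible
coefficients. Shrink $\Delta$, patch local extensions of $\alpha$ by a
partition of unity on $\Sigma$, and take the trace-free part. The result is
smooth on $\Sigma\times\Delta$ and holomorphic in the second variable, so
it is a holomorphic map $\Delta\to\cA$. Put $j=(b,\alpha)$.
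\end{proof}

\subsection{The structure sheaf}

By Lemma~\ref{lem:families}(ii) and Theorem~\ref{thm:topology}, all the
maps $\eta_\cE$ are continuous. The following therefore defines a sheaf of
$\C$-algebras on $\cM$.

\begin{defn}\label{defn:sheaf}
A continuous function $f$ on an open set $O'\subset\cM$ belongs to
$\cO_\cM(O')$ if $f\circ\eta_\cE$ is holomorphic on $\eta_\cE^{-1}(O')$ for
every reduced $S$ and every $\cE\in\Fss(S)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We claim that each chart $\chi\colon\cW\to O$ identifies $\cO_\cM$ with the
structure sheaf of the reduced space $\cW\subset B\times Y$.

Let $f$ be a section of $\cO_\cM$ over an open subset of $O$. Then
$f\circ\chi\circ q=f\circ\eta_{\mathcal K}$ is holomorphic. By
Lemma~\ref{lem:descent}, so is $f\circ\chi$.

For the converse, it suffices to show that $\chi^{-1}\circ\eta_\cE$ is
holomorphic near any $s_0\in\eta_\cE^{-1}(O)$. By
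Proposition~\ref{prop:chart}, $\cE_{s_0}$ is represented by a smooth pair
$y\in N$. Take $j$ as in Lemma~\ref{lem:families}(ii). Near $s_0$, the
holomorphic map $c\circ j$ sends the reduced space $S$ into $Z$,
and~\eqref{eq:inverse} gives
\begin{equation}\label{eq:classifying}
\chi^{-1}\circ\eta_\cE=q\circ c\circ j.
\end{equation}
This proves the claim.

Thus $(\cM,\cO_\cM)$ is a reduced complex space. Its definition mentions
neither a slice nor a Sobolev index, and every chart is an open analytic
embedding. In a chart, $p$ is the projection to $B$, so it is holomorphic.
The topological assertions are Theorem~\ref{thm:topology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The chart $\chi$ is the required isomorphism of germs. By
Lemma~\ref{lem:normal}, $Y$ is normal, hence so are $B\times Y$ and $\cM$.
The automorphism groups are given by Proposition~\ref{prop:slice}(ii) with
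$v'=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The map $\eta_\cE$ is holomorphic by~\eqref{eq:classifying}. A holomorphic
map from a reduced space is determined by its values. The other assertions
of the first paragraph thus follow from the formula
$\eta_\cE(s)=\gr\cE_s$.

Let $\Theta\colon\Fss\to\Hol(-,M')$ be a natural transformation.
Restriction to points gives $\Theta_S(\cE)(s)=\Theta_\pt(\cE_s)$. The only
possible choice of $f$ is the restriction of $\Theta_\pt$ to $\cM$. We must
show that this map is holomorphic and that $\Theta_\pt(y)=f(\gr y)$ for all
semistable $y$.

Fix a chart. The holomorphic map $\Theta_Z(\mathcal K)$ sends $s$ to
$\Theta_\pt(\kappa(s))$, so it takes equal values at points of the same
$H$-orbit. By Lemma~\ref{lem:descent}, it equals $\bar\Theta\circ q$ with
$\bar\Theta$ holomorphic. If $\gr y\in O$, we may assume that $y\in N$.
Then
\begin{equation*}
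\Theta_\pt(y)=\Theta_\pt\bigl(\kappa(c(y))\bigr)
=\bar\Theta\bigl(q(c(y))\bigr)=\bar\Theta\bigl(\chi^{-1}(\gr y)\bigr).
\end{equation*}
Taking $y$ polystable shows that $f|_O=\bar\Theta\circ\chi^{-1}$ is
holomorphic. For general $y$, the same formula gives
$\Theta_\pt(y)=f(\gr y)$. The statement for $\FS$ follows by composing with
the surjection $\Fss\to\FS$.
\end{proof}

\section{Group actions and the relative Hitchin map}
\label{sec:consequences}

We end with two consequences that are also obtained in~\cite{Cao}. The
second is deduced there from the algebraic theory.

\begin{cor}
Change of marking and scaling of the Higgs field define commuting
holomorphic actions of the mapping class group and of $\C^*$ on $\cM$. The
stable locus is open and smooth, and $p$ is a submersion on it.
\end{cor}

\begin{proof}
A change of marking is an automorphism of the functor $\Fss$, so it acts
biholomorphically by Theorem~\ref{thm:C}. Scaling the field of $\mathcal K$
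gives a family over $\C^*\times Z$ with an $H$-invariant classifying map.
This map descends to $\C^*\times\cW$ by Lemma~\ref{lem:descent}, whose
proof applies with $\C^*\times B$ in place of $B$. The group laws and the
commutation can be checked on points.

If $x$ is stable, then $R=\C$, so $H$ consists of scalars and $Y=Q=V$. By
Proposition~\ref{prop:slice}, the polystable triples in $O$ have only
scalar automorphisms. They are therefore stable.
\end{proof}

Let $\mathcal B\to\cT_g$ be the holomorphic vector bundle with fibers
$\bigoplus_{j=2}^rH^0(X,K_X^j)$. Its formation commutes with base change,
since $H^1(X,K_X^j)=0$ for $j\geq2$.

\begin{cor}
The map $\cM\to\mathcal B$ given by the coefficients of the characteristic
polynomial of $\varphi$ is holomorphic and proper.
\end{cor}

\begin{proof}
The coefficients define a natural transformation
$\Fss\to\Hol(-,\mathcal B)$, so the map is holomorphic by
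Theorem~\ref{thm:C}. If a sequence in $\cM$ has convergent image, then its
curves converge and the eigenvalues of its fields are uniformly bounded. By
Proposition~\ref{prop:compact}, it has a convergent subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.~Alessandrini and B.~Collier, \emph{The geometry of maximal
components of the $\mathrm{PSp}(4,\mathbb R)$ character variety}, Geom.
Topol. \textbf{23} (2019), 1251--1337.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser.~A \textbf{308}
(1983), 523--615.

\bibitem{BS} N.~Buchdahl and G.~Schumacher, \emph{Polystability and the
Hitchin--Kobayashi correspondence}, arXiv:2002.03548.

\bibitem{Cao} S.~Cao, \emph{An analytic construction of the universal
moduli space of $\SL_r(\C)$-Higgs bundles}, arXiv:2609.25807.

\bibitem{CTW} B.~Collier, J.~Toulisse and R.~Wentworth, \emph{Higgs bundle,
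isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem{Corlette} K.~Corlette, \emph{Flat $G$-bundles with canonical
metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{CB} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein
reductions for representations of quivers}, Math. Ann. \textbf{325} (2003),
55--79; arXiv:math/0105247.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{Twisted harmonic maps and the
self-duality equations}, Proc. London Math. Soc. (3) \textbf{55} (1987),
127--131.

\bibitem{Fan} Y.~Fan, \emph{Construction of the moduli space of Higgs
bundles using analytic methods}, arXiv:2004.07182.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory
of representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Grothendieck} A.~Grothendieck, \emph{Techniques de construction en
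g\'eom\'etrie analytique.~I}, S\'eminaire Henri Cartan \textbf{13}
(1960/61).

\bibitem{HH} P.~Heinzner and A.~Huckleberry, \emph{Analytic Hilbert
quotients}, Several Complex Variables, MSRI Publ. \textbf{37}, Cambridge
Univ. Press, 1999, 309--349.

\bibitem{Hitchin} N.~J.~Hitchin, \emph{The self-duality equations on a
Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in
representation spaces}, Algebraic Geometry (Copenhagen, 1978), Lecture
Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Differential Geometry of Complex
Vector Bundles}, Princeton Univ. Press, 1987.

\bibitem{Langton} S.~G.~Langton, \emph{Valuative criteria for families of
vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101}
(1975), 88--110.

\bibitem{Ono} T.~Ono, \emph{Structure of the Kuranishi spaces of pairs of
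K\"ahler manifolds and polystable Higgs bundles}, preprint, 2023.

\bibitem{Simpson88} C.~T.~Simpson, \emph{Constructing variations of Hodge
structure using Yang--Mills theory and applications to uniformization},
J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{Simpson92} C.~T.~Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{Simpson94} C.~T.~Simpson, \emph{Moduli of representations of the
fundamental group of a smooth projective variety~II}, Publ. Math. IH\'ES
\textbf{80} (1994), 5--79.

\bibitem{Wilkin} G.~Wilkin, \emph{Morse theory for the space of Higgs
bundles}, Comm. Anal. Geom. \textbf{16} (2008), 283--332.

\end{thebibliography}

\end{document}
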